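\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\sgn}{sgn}

\title[Nonlinear Runge approximation for nonlocal wave equations]{Nonlinear Runge approximation for nonlocal wave equations and unique determination of general nonlinearities}
\author{Claude}
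\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, wave equations, inverse problems, Runge approximation, general nonlinearities, single measurement.}
\subjclass[2020]{Primary 35R30; secondary 35R11, 35L71, 93B05.}

\begin{document}

\begin{abstract}
We prove Runge approximation in the energy norm for semilinear nonlocal wave equations, and deduce that partial exterior measurements determine the nonlinearity for all values of its argument. No homogeneity or analyticity is required. It suffices that the nonlinearity obeys a one-sided energy-critical bound, or that it is smooth enough in time and in the solution, in which case its growth and sign are arbitrary. For orders $0<s<1$, we show that all locally bounded Carath\'eodory nonlinearities are determined if and only if the space dimension is one. We also construct one exterior datum which determines every nonlinearity in the usual well-posedness class.
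\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of inverse problems for the fractional Laplacian began with the work \cite{GSU20} of Ghosh, Salo and Uhlmann. They recovered a bounded potential $q$ in the equation $((-\Delta)^s+q)u=0$, posed in a bounded domain $\Omega\subset\R^n$, from measurements in the exterior $\Omega_e=\R^n\setminus\overline\Omega$. Their argument rests on the \emph{unique continuation principle (UCP)}; see \cite{GSU20} for $0<s<1$ and \cite{CMR21} for higher orders.

\medskip
\noindent\textbf{UCP.} \emph{Let $s>0$ be a non-integer and $r\in\R$. If $u\in H^r(\R^n)$ and both $u$ and $(-\Delta)^su$ vanish in a nonempty open set, then $u=0$.}
\medskip

By duality, the UCP yields \emph{Runge approximation}: solutions generated from a small exterior set are dense in $L^2(\Omega)$, and even in the energy space $\wt H^s(\Omega)$ \cite{RS20}. Approximation of this kind goes back to \cite{DSV17}. In inverse problems for nonlinear equations it is usually applied after linearizing at the zero solution, and then it only detects the behavior of the nonlinearity near zero. Here we prove Runge approximation for the nonlinear equation itself.

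\subsection{The mathematical model and main results}

Throughout, $\Omega\subset\R^n$ is a bounded domain, $s>0$ is a non-integer, $T>0$, and $W,W_1,W_2\subset\Omega_e$ are nonempty open sets. We write $U_t=U\times(0,t)$ and consider the \emph{nonlocal wave equation (NWEQ)}
\begin{equation}\label{eq:main}
\begin{cases}
\p_t^2u+(-\Delta)^su+f(x,t,u)=0&\text{in }\Omega_T,\\
u=\varphi&\text{in }(\Omega_e)_T,\\
u(0)=\p_tu(0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $f\colon\Omega_T\times\R\to\R$ is a Carath\'eodory function, that is, $f(x,t,\tau)$ is measurable in $(x,t)$ and continuous in $\tau$. We abbreviate $f(\cdot,\cdot,v)$ by $f(v)$.

Following Lin, Tyni and Zimmermann \cite{LTZa,LTZb}, we call a time-independent $f$ a \emph{weak nonlinearity} if it is $C^1$ in $\tau$, $f(\cdot,0)\in L^2(\Omega)$, the primitive $F(x,\tau)=\int_0^\tau f(x,\rho)\,d\rho$ is bounded below, and
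\[
|\p_\tau f(x,\tau)|\lesssim a(x)+|\tau|^r,\qquad a\in L^p(\Omega),\quad 0\le r<\infty.
\]
The exponents must satisfy $p\ge n/s$ and $r\le 2s/(n-2s)$ if $2s<n$, $p>2$ if $2s=n$, and $p\geq2$ if $2s>n$. Let $\Omega$ be Lipschitz. For weak nonlinearities, and for $f=q(x)\tau$ with $q\in L^p(\Omega)$, problem \eqref{eq:main} has a unique solution $u_\varphi$ \cite{LTZa}. This defines the \emph{Dirichlet-to-Neumann (DN) map} $\Lambda_f\varphi=(-\Delta)^su_\varphi|_{(\Omega_e)_T}$. The main results of \cite{LTZb} are as follows.
\begin{enumerate}[(a)]
\item \emph{Linear equations.} The set $\{u_\varphi-\varphi\,;\,\varphi\in C_c^\infty(W_T)\}$ is dense in $L^2(0,T;\wt H^s(\Omega))$, and the partial DN map determines $q$ \cite[Theorems 1.2 and 1.3]{LTZb}.
\item \emph{Nonlinear equations.} Let $f$ be a weak nonlinearity with $F\ge0$ and $a\in L^\infty(\Omega)$. If $f$ is a suitably convergent series of homogeneous terms, then the partial DN map determines $f$. If the expansion is only asymptotic as $\tau\to0$, then it determines the terms of the expansion \cite[Theorem 1.5]{LTZb}.
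\end{enumerate}
These results suggest the following problem.

\begin{question}\label{question}
Does Runge approximation hold for the nonlinear problem \eqref{eq:main} in the full energy norm? Do exterior measurements determine an arbitrary nonlinearity $f$?
\end{question}

For general $f$, solutions need not exist or be unique, so we work with Cauchy data sets. Let $V=\wt H^s(\Omega)$, with norm $\|v\|_V=\|(-\Delta)^{s/2}v\|_{L^2(\R^n)}$, and set
\[
\EE_v(t)=\|v(t)\|_V^2+\|\p_tv(t)\|_{L^2(\Omega)}^2,\qquad \|v\|_X=\operatorname*{ess\,sup}_{0<t<T}\EE_v(t)^{1/2}.
\]
We use this norm for all $v\in L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2(\Omega))$. The \emph{energy space} is
\[
X=\big\{v\in C([0,T];V)\cap C^1([0,T];L^2(\Omega))\,;\,v(0)=\p_tv(0)=0\big\}.
\]
We also put $\LL=\p_t^2+(-\Delta)^s$ and $B\varphi=-(-\Delta)^s\varphi|_\Omega$.

\begin{definition}
Let $\varphi\in C_c^\infty(\Omega_e\times(0,T])$. We call $u=\varphi+v$ a \emph{solution} of \eqref{eq:main} if $\|v\|_X<\infty$, $v(0)=0$, $f(v)\in L^1(\Omega_T)$, and
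\begin{equation}\label{eq:weak}
\int_0^T\langle v,\zeta\rangle_V\,dt+\int_{\Omega_T}\big(f(v)\zeta-\p_tv\,\p_t\zeta\big)\,dxdt=\int_{\Omega_T}(B\varphi)\zeta\,dxdt
\end{equation}
for all $\zeta\in C_c^\infty(\Omega\times[0,T))$. The \emph{Runge set} and the \emph{Cauchy data set} are
\begin{align*}
\mathscr R_W&=\{u-\varphi\,;\,\varphi\in C_c^\infty(W_T),\ u\text{ solves \eqref{eq:main}}\},\\
\mathcal C_f&=\{(\varphi,(-\Delta)^su|_{(W_2)_T})\,;\,\varphi\in C_c^\infty((W_1)_T),\ u\text{ solves \eqref{eq:main}}\}.
\end{align*}
\end{definition}

In the setting of \cite{LTZb} this is the usual notion of solution, $\mathscr R_W\subset X$, and $\mathcal C_f$ is the graph of the partial DN map.

Let $m=2n/(n-2s)$ if $2s<n$, and let $m\in(2,\infty)$ be arbitrary otherwise.

\begin{assumption}\label{ass}
The function $f$ satisfies one of the following conditions.
\begin{enumerate}[label=(N\arabic*)]
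\item\label{N1} \emph{One-sided growth.} We have $f=f_0(x,\tau)+g(x,t,\tau)$ with Carath\'eodory functions $f_0,g$ such that $\omega_R:=\sup_{|\tau|\le R}|f_0(\cdot,\tau)|\in L^1(\Omega)$ for all $R>0$, and
\begin{align*}
\sgn(\tau)f_0(x,\tau)&\ge-a(x)-C|\tau|^{m-1},\\
|g(x,t,\tau)|&\le b(x,t)+c(t)|\tau|^{m/2}.
\end{align*}
Here $a\in L^{m/(m-1)}(\Omega)$, $b\in L^1(0,T;L^2(\Omega))$ and $c\in L^1(0,T)$ are nonnegative.
\item\label{N2} \emph{Smoothness, with arbitrary growth and sign.} Either $s<1$ or $\p\Omega$ is smooth, and $f(x,t,0)=0$. For some integer $k>\max(1,n/s)$, the function $f$ is $C^{k+1}$ in $(t,\tau)\in[0,T]\times\R$, and its $(t,\tau)$-derivatives of order at most $k+1$ are bounded on each set $\Omega_T\times[-R,R]$.
\item\label{N3} \emph{Low dimension.} Either $n=1$ or $2s>n$, and $f$ is \emph{locally bounded}, that is, bounded on each set $\Omega_T\times[-R,R]$.
\end{enumerate}
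\end{assumption}

By Young's inequality, \ref{N1} covers all weak nonlinearities and all potentials of \cite{LTZb}. If $2s<n$, it also covers potentials $q(x)$ with $q_+\in L^1(\Omega)$ and $q_-\in L^{n/(2s)}(\Omega)$, potentials $q\in L^1(0,T;L^{n/s}(\Omega))$, and the focusing energy-critical power $-|\tau|^{m-2}\tau$. Defocusing terms may grow arbitrarily fast and need only be continuous in $\tau$. Condition \ref{N2} allows, for instance, $q(x)(e^{\tau^2}-1)$ with any $q\in L^\infty(\Omega)$.

\begin{theorem}[Nonlinear Runge approximation]\label{thm:runge}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item If $f$ satisfies \ref{N1} or \ref{N3}, then for every $\Psi\in X$ there is $v\in\mathscr R_W$ with $\|v-\Psi\|_X\le\eps$.
\item If $f$ satisfies \ref{N2} or \ref{N3}, then for every $\Psi\in C_c^\infty(\Omega_T)$ there is $v\in\mathscr R_W$ with $\|v-\Psi\|_X+\|v-\Psi\|_{L^\infty(\Omega_T)}\le\eps$.
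\end{enumerate}
\end{theorem}

In particular, for all linear and nonlinear equations considered in \cite{LTZb}, the closure of $\mathscr R_W$ in the energy norm is exactly $X$. This contains \cite[Theorem 1.2]{LTZb}, because $X$ is dense in $L^2(0,T;\wt H^s(\Omega))$. The next theorem removes all structural hypotheses from \cite[Theorem 1.5]{LTZb}. In the asymptotic case, it recovers the nonlinearity and not only its expansion.

\begin{theorem}[Recovery of general nonlinearities]\label{thm:unique}
Let $f^{(1)}$ satisfy Assumption~\ref{ass}, and let $f^{(2)}$ be any Carath\'eodory function. If $\mathcal C_{f^{(1)}}\subset\mathcal C_{f^{(2)}}$, then
\[
f^{(1)}(x,t,\tau)=f^{(2)}(x,t,\tau)\quad\text{for a.e. }(x,t)\in\Omega_T\text{ and all }\tau\in\R.
\]
\end{theorem}

For time-independent nonlinearities one measurement can suffice. Consider the condition that, for some $K\geq1$ and all $v\in V$,
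\begin{equation}\label{eq:K}
\begin{split}
\|f(v)\|_{L^2(\Omega)}&\le K(1+\|v\|_V)^K,\\
\int_\Omega F(x,v)\,dx&\ge-\tfrac14\|v\|_V^2-K\big(1+\|v\|_{L^2(\Omega)}^2\big).
\end{split}
\end{equation}
By the H\"older and Sobolev inequalities, it holds for all weak nonlinearities and all potentials of \cite{LTZb}.

\begin{theorem}[Single measurement]\label{thm:single}
There is a function $\varphi_*$, which depends only on $\Omega,W_1,s,T$ and belongs to $C_c^\infty(W_1\times(0,T'])$ for every $T'<T$, with the following property. Let $f^{(1)},f^{(2)}$ be time-independent Carath\'eodory functions, where $f^{(1)}$ satisfies \eqref{eq:K}. Suppose that $u^{(j)}$ solves \eqref{eq:main} with $f=f^{(j)}$ and $\varphi=\varphi_*$ on every interval $(0,T')$, $T'<T$. If
\[
(-\Delta)^su^{(1)}=(-\Delta)^su^{(2)}\quad\text{in }(W_2)_T,
\]
then $f^{(1)}(x,\tau)=f^{(2)}(x,\tau)$ for a.e. $x\in\Omega$ and all $\tau\in\R$.
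\end{theorem}

The datum $\varphi_*$ degenerates as $t\to T$, and this is unavoidable (Remark~\ref{rem:finite}). Finally, without any hypothesis on $f$ the answer to Question~\ref{question} is negative.

\begin{theorem}[Nonuniqueness]\label{thm:counter}
Let $n\ge2$ and $0<s<1$. There are $H\in C^\infty(\R)$, vanishing exactly on $[-1,1]$, and measurable functions $\sigma^{(1)},\sigma^{(2)}\colon\Omega_T\to\{-1,1\}$, differing on a set of positive measure, with the following property. The problems \eqref{eq:main} with
\[
f^{(j)}(x,t,\tau)=\sigma^{(j)}(x,t)H(\tau),\qquad j=1,2,
\]
have the same solutions for every $\varphi\in C_c^\infty((\Omega_e)_T)$. Moreover, they are solvable for all sufficiently small multiples of any such $\varphi$.
\end{theorem}

These nonlinearities satisfy all of \ref{N2} except the regularity in time. The obstruction lies in the forward problem: no solution exceeds $1$ in modulus where $\sigma^{(1)}\ne\sigma^{(2)}$. Theorems~\ref{thm:unique} and~\ref{thm:counter} give a sharp dichotomy.

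\begin{corollary}
Let $0<s<1$. The map $f\mapsto\mathcal C_f$ is injective on the class of all locally bounded Carath\'eodory functions, identified up to null sets in $(x,t)$, if and only if $n=1$.
\end{corollary}

\begin{remark}
We leave two cases open. The first is the analogue of this corollary for $1<s\le n/2$. The second is that of time-independent nonlinearities outside Assumption~\ref{ass}, such as nonsmooth, focusing and supercritical ones in dimension $n\geq2$.
\end{remark}

\subsection{Comparison to earlier work}

Kow, Lin and Wang \cite{KLW22} proved Runge approximation in $L^2(\Omega_T)$ for linear NWEQs and recovered bounded potentials. Homogeneous nonlinearities were treated in \cite{LTZa}, and the approach of \cite{LTZb} was extended to damped equations in \cite{Zim24}. For third order equations, \cite{FYZ} recovers finitely many Taylor coefficients at $\tau=0$, or a finite sum of homogeneous terms. Recently, Zimmermann \cite{Zim26a,Zim26b} studied equations with the additional term $(-\Delta)^r\p_tu$, $0\le r<s$. For small potentials, \cite{Zim26b} proves density in $L^2(0,T;\wt H^s(\Omega))\cap H^1(0,T;\wt H^r(\Omega))$, subject to zero initial displacement, and uses this to recover the coefficient of a power-type damping. The Runge theorems in these works concern linear equations and norms of $L^2$ type in time, and the nonlinear terms are recovered from small solutions. For the local wave equation, S\'a Barreto and Stefanov \cite{SS24} recover smooth odd nonlinearities with high frequency waves of amplitude of order one. The first single measurement result for the fractional Calder\'on problem is \cite{GRSU20}.

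Our starting point is the dual form of the UCP: the interior sources $B\varphi$ are dense. If the forward problem is stable, one can simply choose $B\varphi$ close to $\LL\Psi+f(\Psi)$. The main work concerns equations for which no such stability is available, and it draws on several known ideas. Range conditions are combined with Schauder's theorem in control theory by Naito \cite{Nai87}. Finite rank feedback is used for dissipative equations, for example in \cite{AT14}. The construction of weak solutions by uniform integrability is due to Strauss \cite{Str70}. As in \cite{GRSU20,LTZb}, we use the UCP to pass from equal measurements to equal solutions. The counterexample combines the test function method \cite{MP01} with the classical $L^1$ growth of oscillating Fourier multipliers \cite{Miy81}.

\subsection{Organization of the paper}

Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:linear} gives $L^\infty$ estimates for linear NWEQs. We prove Theorem~\ref{thm:runge} in Section~\ref{sec:runge}, Theorems~\ref{thm:unique} and~\ref{thm:single} in Section~\ref{sec:inverse}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

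\section{Preliminaries}\label{sec:pre}

We denote the Bessel potential spaces by $H^{r,p}(\R^n)$ and put $H^r=H^{r,2}$. The space $\wt H^r(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^r(\R^n)$, and $H^r(\Omega)$ is the space of restrictions. Functions on $\Omega$ are extended by zero. We write $(\cdot,\cdot)$ for the $L^2$ inner product, $\|\cdot\|_p$ for the spatial $L^p$ norm, and $L^qL^p$ for $L^q(0,T;L^p(\Omega))$.

The space $V$ embeds into $L^m(\Omega)$, and compactly into $L^2(\Omega)$. By the Arzel\`a--Ascoli theorem, sets that are bounded in $\|\cdot\|_X$ are precompact in $C([0,T];L^2(\Omega))$.

Let $A$ be the positive self-adjoint operator on $L^2(\Omega)$ associated with $\langle\cdot,\cdot\rangle_V$. For $G\in L^1L^2$, set
\[
SG(t)=\int_0^tA^{-1/2}\sin\big((t-r)A^{1/2}\big)G(r)\,dr.
\]
Expansion in eigenfunctions shows that $w=SG$ belongs to $X$ and is the only weak solution of $\LL w=G$ in $\Omega_T$ with $\|w\|_X<\infty$ and zero initial data. For $t_0\le t$ it satisfies
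\begin{equation}\label{eq:energy}
\EE_w(t)=2\int_0^t(G,\p_tw)\,dr,\qquad \EE_w(t)^{1/2}\le\EE_w(t_0)^{1/2}+\int_{t_0}^t\|G\|_2\,dr.
\end{equation}
Hence, when $f(v)\in L^1L^2$, the function $\varphi+v$ solves \eqref{eq:main} if and only if $v=S(B\varphi-f(v))$.

We fix increasing finite-dimensional spaces $V_N\subset C_c^\infty(\Omega)$ whose union is dense in $C_c^\infty(\Omega)$ for the norm $\|\cdot\|_V+\|\cdot\|_\infty$. The space
\[
\mathscr D=C_c^\infty(\Omega\times(0,T])
\]
is dense in $X$. To see this, extend $v\in X$ by zero to $t<0$, convolve in time with a mollifier supported in $(\delta,2\delta)$, and apply the $V$-orthogonal projection onto $V_N$.

\begin{lemma}[Density of exterior sources]\label{lem:dense}
Let $2\le p<\infty$ and $k\in\N\cup\{0\}$.
\begin{enumerate}[(i)]
\item $B(C_c^\infty(W))$ is dense in $L^p(\Omega)$.
\item Any $G\in C^k([0,T];L^p(\Omega))$ vanishing near $t=0$ and $t=T$ is a limit in this space of functions $B\varphi$ with $\varphi\in C_c^\infty(W_T)$. In particular, these functions are dense in $L^p(\Omega_T)$.
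\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $h\in L^{p'}(\Omega)$ annihilates $B(C_c^\infty(W))$. Then $h\in H^{-n}(\R^n)$, and $h=(-\Delta)^sh=0$ in $W$. The UCP gives $h=0$, and (i) follows from the Hahn--Banach theorem. For (ii), mollify $G$ in time and replace the convolution by a Riemann sum. This approximates $G$ by finite sums $\sum_i\eta_i(t)h_i(x)$ with $\eta_i\in C_c^\infty((0,T))$ and $h_i\in L^p(\Omega)$. Now apply (i) to each $h_i$.
\end{proof}

\section{Uniform estimates for linear NWEQs}\label{sec:linear}

This section provides the bounds needed under \ref{N2} and \ref{N3}.

\subsection{Sources that are regular in time}

\begin{lemma}\label{lem:elliptic}
Suppose that $s<1$ or that $\p\Omega$ is smooth. If $2\le p<r\le\infty$ and $1/p-1/r<s/n$, then $A^{-1}\colon L^p(\Omega)\to L^r(\Omega)$ is bounded.
\end{lemma}

\begin{proof}
If $s<1$, then $e^{-tA}$ is the semigroup of the $2s$-stable process killed on leaving $\Omega$, so it is dominated by $e^{-t(-\Delta)^s}$ \cite[Section 4.4]{FOT}. Its norm from $L^p$ to $L^r$ is therefore $O(t^{-1/2})$ for $t\le1$. This norm decays exponentially for $t\ge1$, because $A$ has a positive lowest eigenvalue. Integration in $t$ gives the claim.

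If $\p\Omega$ is smooth, we use the following case of \cite[Theorem 2]{Gru15}. Let $v\in H^{\sigma,q}(\R^n)$ be supported in $\overline\Omega$, where $1<q<\infty$ and $\sigma>s-1+1/q$. If $(-\Delta)^sv|_\Omega\in L^q(\Omega)$, then $v\in H^{s,q}(\R^n)$.

Let $v=A^{-1}G$ with $G\in L^p(\Omega)$. Suppose that $v\in H^{s,q_0}(\R^n)$, $2\le q_0<q\le p$ and $n(1/q_0-1/q)<1/2$. Then Sobolev's embedding and the quoted result give $v\in H^{s,q}(\R^n)$. Starting from $q_0=2$, we reach $v\in H^{s,p}(\R^n)\subset L^r(\R^n)$ in finitely many steps. The closed graph theorem gives boundedness.
\end{proof}

Fix an integer $k>\max(1,n/s)$, and put $p_0=\infty$ and $p_j=2k/j$ for $1\le j\le k$. Let $H^k_*$ consist of all $w\in H^k(0,T;L^2(\Omega))$ with $\p_t^jw(0)=0$ for $j<k$. We set
\[
N_t(w)=\sum_{j=0}^k\|\p_t^jw\|_{L^\infty(0,t;L^{p_j}(\Omega))},
\]
and we let $N_t'(w)$ be the same sum without the term $j=0$.

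\begin{lemma}\label{lem:volterra}
Suppose that $s<1$ or that $\p\Omega$ is smooth. If $G\in H^k_*$ and $N_T'(G)<\infty$, then $SG\in H^k_*$ and
\[
N_t(SG)\le C\int_0^tN_r'(G)\,dr,\qquad 0<t\le T.
\]
\end{lemma}

\begin{proof}
Let $w=SG$. Then $\p_t^jw=S\p_t^jG\in X$ for $j\le k$. We claim that
\begin{equation}\label{eq:down}
\|\p_t^{j+1}w(t)\|_{p_j}\le CN_t'(G)\quad\text{for a.e. $t$ and }0\le j\le k.
\end{equation}
For $j=k$ and $j=k-1$ this follows from \eqref{eq:energy}, applied to $\p_t^kw$, since $p_k=2$ and $V\subset L^{p_{k-1}}(\Omega)$. For $j\le k-2$ we have
\[
\p_t^{j+1}w=A^{-1}\big(\p_t^{j+1}G-\p_t^{j+3}w\big).
\]
By downward induction, the expression in parentheses is bounded in $L^{p_{j+2}}(\Omega)$ by $CN_t'(G)$. As $1/p_{j+2}-1/p_j=1/k<s/n$, Lemma~\ref{lem:elliptic} gives \eqref{eq:down}. Integrating \eqref{eq:down} in time finishes the proof.
\end{proof}

\subsection{Rough sources in low dimension}

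\begin{lemma}\label{lem:low}
Suppose that $n=1$ or $2s>n$. Then there is $p\in[2,\infty)$ such that
\[
\|SG\|_X+\|SG\|_{L^\infty(\Omega_T)}\le C\|G\|_{L^p(\Omega_T)}.
\]
\end{lemma}

\begin{proof}
If $2s>n$, then $V\subset L^\infty(\Omega)$ and $p=2$ works. So let $\Omega$ be an interval and $s\le1/2$.

\smallskip
\emph{Step 1. The spectral scale.} For $\theta\geq0$ let $\HH^\theta$ be the domain of $A^{\theta/(2s)}$, and let $\HH^{-\theta}$ be its dual. We claim that
\begin{equation}\label{eq:scale}
\HH^\theta=\wt H^\theta(\Omega),\quad \HH^{-\theta}=H^{-\theta}(\Omega)\qquad\text{for }0\le\theta<s+\tfrac12.
\end{equation}
For $\theta\le s$ this follows by interpolation and duality. For $s\le\theta<s+1/2$, the map $A\colon\wt H^\theta(\Omega)\to H^{\theta-2s}(\Omega)$ is an isomorphism (see \cite{BN23} or \cite{Gru15}). Recall also that $\wt H^r(\Omega)=H^r(\Omega)$ for $|r|<1/2$. Since $\HH^\theta=A^{-1}\HH^{\theta-2s}$, induction in steps of $2s$ gives \eqref{eq:scale}.

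\smallskip
\emph{Step 2. A weighted estimate.} Let $y\in\Omega$, and let $\rho=h^{-1}\rho_0((\cdot-y)/h)\in C_c^\infty(\Omega)$ be a standard mollifier. Put $\delta=s/4$ and
\[
z(t)=A^{-1/2}\sin(tA^{1/2})\rho,\qquad Z=(x-y)z.
\]
All bounds below are uniform in $y$, $h$ and $t\in[0,T]$. As $\rho$ is bounded in $H^{-1/2-\delta}(\Omega)$, \eqref{eq:scale} shows that
\begin{equation}\label{eq:z}
\|z(t)\|_{H^{s-1/2-\delta}(\R)}\le C.
\end{equation}
The function $Z$ solves $\LL Z=[(-\Delta)^s,x]z$ in $\Omega_T$, with $Z(0)=0$ and $\p_tZ(0)=(x-y)\rho$. By scaling, the initial velocity is bounded in $H^{1/2}(\R)$. The commutator is the Fourier multiplier with symbol $-2is\sgn(\xi)|\xi|^{2s-1}$. This symbol is locally integrable, and $\hat z$ is bounded on $[-1,1]$ because $z$ is supported in $\overline\Omega$. Hence, by \eqref{eq:z}, the source is bounded in $H^{1/2-s-\delta}(\Omega)=\HH^{1/2-s-\delta}$. Duhamel's formula gains $s$ derivatives in the scale $\HH^\theta$, and so
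\begin{equation}\label{eq:Z}
\|Z(t)\|_{H^{1/2-\delta}(\R)}\le C.
\end{equation}

\emph{Step 3. Conclusion.} Let $\Pi_\lambda$, $\lambda=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition on $\R$, and put $z_\lambda=\Pi_\lambda z$. We have $(x-y)z_\lambda=\Pi_\lambda Z+[x,\Pi_\lambda]z$. The last commutator is a multiplier of size $O(\lambda^{-1})$ with the same frequency support as $\Pi_\lambda$. Thus \eqref{eq:z} and \eqref{eq:Z} give
\[
\|z_\lambda\|_2\lesssim\lambda^{1/2-s+\delta},\qquad\|(x-y)z_\lambda\|_2\lesssim\lambda^{-1/2+\delta}.
\]
It follows that
\[
\|z_\lambda\|_1\lesssim\|z_\lambda\|_2^{1/2}\|(x-y)z_\lambda\|_2^{1/2}\lesssim\lambda^{-s/4}.
\]
For $p>2+4/s$, interpolation between $L^1$ and $L^2$ shows that $\sum_\lambda\|z_\lambda\|_{p'}\le C$. Therefore
\[
|(SG(t),\rho)|\le\int_0^t|(G(r),z(t-r))|\,dr\le C\|G\|_{L^p(\Omega_T)}.
\]
Letting $h\to0$ gives the $L^\infty$ bound. The bound in $X$ follows from \eqref{eq:energy}.
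\end{proof}

\section{Runge approximation for nonlinear NWEQs}\label{sec:runge}

We prove Theorem~\ref{thm:runge} separately under each condition. By density, it suffices to consider $\Psi\in\mathscr D$. We put $M=\|\Psi\|_{L^\infty(\Omega_T)}$ and look for $v$ in the form $v=\Psi+w$. Note that $\Psi=S\LL\Psi$.

\subsection{Nonlinearities with one-sided growth}

Here we choose the exterior datum by a feedback that penalizes finitely many components of $w$. The penalty makes $w$ small in $L^2$, and an energy identity then makes it small in the energy norm.

\begin{proof}[Proof of Theorem~\ref{thm:runge} under \ref{N1}]
Let $0<\eps\le1$. The constants $C$ below are independent of $\eps$ and of the parameters $\kappa,N\in\N$.

\smallskip
\emph{Step 1. The feedback system.} By Lemma~\ref{lem:dense}, there are increasing finite-dimensional subspaces of $B(C_c^\infty(W))$ whose union is dense in $L^2(\Omega)$. Let $P=P_\kappa$ be the orthogonal projection onto the $\kappa$-th subspace. Since $V$ embeds compactly into $L^2(\Omega)$,
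\begin{equation}\label{eq:P}
\|I-P_\kappa\|_{V\to L^2(\Omega)}\to0\quad\text{as }\kappa\to\infty.
\end{equation}
Let $\delta=\kappa^{-2}$, and let $\rho\geq0$ be a mollifier supported in $(\delta,2\delta)$. Choose a smooth function $0\le\chi\le1$ that equals $1$ for $t\le T-2\delta$ and vanishes for $t\ge T-\delta$. For $w$ with $w(0)=0$, extended by zero to $t<0$, set $Jw=\chi\,(\rho*_tw)$. Then $Jw$ is smooth and compactly supported in $t\in(0,T)$, it depends only on earlier values of $w$, and
\begin{equation}\label{eq:J}
\int_0^t\|w-Jw\|_2\,dr\le4T\kappa^{-2}\|\p_tw\|_{L^\infty(0,t;L^2(\Omega))}.
\end{equation}
We will solve $\LL v+f(v)=-\kappa PJw$. Its Galerkin approximation asks for $w(t)\in V_N$ with $w(0)=\p_tw(0)=0$ and
\begin{equation}\label{eq:galerkin}
(\p_t^2w,\phi)+\langle w,\phi\rangle_V+\big(\LL\Psi+f(v)+\kappa PJw,\phi\big)=0\quad\text{for all }\phi\in V_N.
\end{equation}
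On successive intervals of length $\delta$, this is a system of ordinary differential equations of Carath\'eodory type. It therefore has a solution $w=w_{\kappa,N}$, which continues as long as $\EE_w$ stays bounded. Let $t_*\le T$ be the largest time such that $\EE_w\le\eps^2$ on $[0,t_*]$.

\smallskip
\emph{Step 2. Uniform integrability.} On $[0,t_*]$ we have $\|v(t)\|_m\le C$ and $\|g(v(t))\|_2\le\|b(t)\|_2+Cc(t)$. Take $\phi=w$ in \eqref{eq:galerkin}, integrate by parts in time, and drop the nonnegative terms $\|w\|_V^2$ and $\kappa\|Pw\|_2^2$. Using \eqref{eq:J}, we obtain
\[
\int_{\Omega_{t_*}}f_0(v)w\,dxdt\le C.
\]
Where $|w|>M+1$, the functions $v$ and $w$ have the same sign, so that
\[
|f_0(v)w|\le f_0(v)w+2(a+C|v|^{m-1})|w|.
\]
Elsewhere, $|f_0(v)w|\le(M+1)\omega_{2M+1}$. Hence $\int_{\Omega_{t_*}}|f_0(v)w|\le C$. For every $R>0$ this gives
\begin{equation}\label{eq:UI}
\int_{\Omega_{t_*}\cap\{|w|>R\}}|f_0(v)|\,dxdt\le\frac CR,\qquad|f_0(v)|\le\omega_{R+M}\ \text{ where }|w|\le R.
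\end{equation}
Thus $f_0(v)\mathbf 1_{t<t_*}$ is uniformly integrable, uniformly in $\kappa$ and $N$.

\smallskip
\emph{Step 3. The energy identity.} Let $F_0(x,\tau)=\int_0^\tau f_0(x,r)\,dr$. Taking $\phi=\p_tw$ in \eqref{eq:galerkin} gives, for $t\le t_*$,
\begin{equation}\label{eq:rel}
\tfrac12\EE_w(t)+\tfrac\kappa2\|Pw(t)\|_2^2=I_1+I_2+I_3+I_4+I_5,
\end{equation}
where
\begin{align*}
I_1&=\int_\Omega\big(F_0(\Psi(t))-F_0(v(t))\big),&
I_2&=\int_{\Omega_t}\big(f_0(v)-f_0(\Psi)\big)\p_t\Psi,\\
I_3&=-\int_{\Omega_t}\big(\LL\Psi+g(\Psi)\big)\p_tw,&
I_4&=\int_{\Omega_t}\big(g(\Psi)-g(v)\big)\p_tw,\\
I_5&=\kappa\int_{\Omega_t}P(w-Jw)\,\p_tw.
\end{align*}
Write $F_0(v)-F_0(\Psi)=\int_0^1f_0(\Psi+\theta w)w\,d\theta$, and split the integral according to whether $|\theta w|\le M+1$. On the remaining part, $\Psi+\theta w$ has the sign of $w$ and modulus at most $2|w|$. This gives
\begin{equation}\label{eq:I1}
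I_1\le\int_\Omega\Big(\omega_{2M+1}\min(|w(t)|,M+1)+a|w(t)|\Big)\,dx+C\eps^m.
\end{equation}
By \eqref{eq:I1}, \eqref{eq:UI} and \eqref{eq:J}, the right-hand side of \eqref{eq:rel} is at most $C$. Therefore $\|Pw(t)\|_2^2\le C/\kappa$. Together with \eqref{eq:P}, this yields
\begin{equation}\label{eq:L2small}
\sup_N\,\sup_{t\le t_*}\|w_{\kappa,N}(t)\|_2\to0\quad\text{as }\kappa\to\infty.
\end{equation}

\emph{Step 4. If $\eps$ is small and $\kappa\ge\kappa_0(\eps)$, then $t_*=T$ for all $N$.} Suppose not. Then $\EE_w(t_*)=\eps^2$ along a sequence $(\kappa,N_\kappa)$ with $\kappa\to\infty$. By \eqref{eq:L2small}, we may assume that $w\mathbf 1_{t<t_*}\to0$ a.e. in $\Omega_T$ and $w(t_*)\to0$ a.e. in $\Omega$. We estimate the terms in \eqref{eq:rel} at $t=t_*$.

Since $|w(t_*)|\rightharpoonup0$ in $L^m(\Omega)$, \eqref{eq:I1} gives $I_1\le o(1)+C\eps^m$. By \eqref{eq:UI} and Vitali's theorem, $I_2\to0$. For $\zeta\in C^1([0,T];L^2(\Omega))$, integration by parts and \eqref{eq:L2small} show that $\int_{\Omega_{t_*}}\zeta\p_tw\to0$. Such $\zeta$ are dense in $L^1L^2$, and hence $I_3\to0$. Next,
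\[
|g(v)-g(\Psi)|\le2b+Cc\,(1+|w|^{m/2}).
\]
By dominated convergence, the function $\big(|g(v)-g(\Psi)|-Cc|w|^{m/2}\big)_+\mathbf 1_{t<t_*}$ tends to zero in $L^1L^2$. Thus $|I_4|\le o(1)+C\eps^{1+m/2}$. Finally, $|I_5|\le4T/\kappa$ by \eqref{eq:J}. Altogether,
\[
\tfrac12\eps^2\le C\big(\eps^m+\eps^{1+m/2}\big).
\]
As $m>2$, this is impossible for small $\eps$.

\smallskip
\emph{Step 5. Passage to the limit.} Fix $\eps$ and $\kappa$ as in Step 4. Along a subsequence $N\to\infty$, the functions $w_{\kappa,N}$ converge in $C([0,T];L^2(\Omega))$ and a.e. to some $w$. They also converge weakly-$*$ in $L^\infty(0,T;V)$, and their time derivatives converge weakly-$*$ in $L^\infty L^2$. In particular, $\|w\|_X\le\eps$.

The functions $f(\Psi+w_{\kappa,N})$ are uniformly integrable, by \eqref{eq:UI} and the bound on $g$. They therefore converge to $f(\Psi+w)$ in $L^1(\Omega_T)$. Passing to the limit in \eqref{eq:galerkin}, we find that $v=\Psi+w$ satisfies \eqref{eq:weak} with $-\kappa PJw$ in place of $B\varphi$. This holds first for $\zeta=\eta(t)\phi(x)$ with $\phi\in\bigcup_NV_N$, and then for all test functions by density.

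By construction, $-\kappa PJw$ is a finite sum $\sum_i\eta_i(t)B\psi_i$ with $\eta_i\in C_c^\infty((0,T))$ and $\psi_i\in C_c^\infty(W)$. It equals $B\varphi$ for $\varphi=\sum_i\eta_i\psi_i\in C_c^\infty(W_T)$. Hence $v\in\mathscr R_W$.
\end{proof}

\subsection{Smooth nonlinearities}

\begin{proof}[Proof of Theorem~\ref{thm:runge} under \ref{N2}]
Let $\Psi\in C_c^\infty(\Omega_T)$. We work in the Banach space $Y=\{w\in H^k_*\,;\,N_T(w)<\infty\}$. For $w\in Y$ and $j\le k$, the chain rule expresses $\p_t^j[f(\Psi+w)]$ as a sum of terms
\[
(\p_t^\alpha\p_\tau^lf)(\Psi+w)\prod_{i=1}^l\p_t^{j_i}(\Psi+w),\qquad j_i\ge1,\quad\alpha+j_1+\dots+j_l=j.
\]
For $j<k$ these terms vanish at $t=0$, because $f(x,t,0)=0$. We have $\sum_i1/p_{j_i}\le1/p_j$, and the derivatives of $f$ of order at most $k$ are Lipschitz in $\tau$ on bounded sets. H\"older's inequality thus shows that $f(\Psi+w)\in Y$ and
\begin{equation}\label{eq:lip}
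N_t\big(f(\Psi+w)-f(\Psi+\tilde w)\big)\le CN_t(w-\tilde w)\quad\text{if }N_T(w),N_T(\tilde w)\le1.
\end{equation}

The function $G=\LL\Psi+f(\Psi)$ belongs to $C^k([0,T];L^{2k}(\Omega))$ and vanishes near $t=0$ and $t=T$. Given $\delta>0$, Lemma~\ref{lem:dense} provides $\varphi\in C_c^\infty(W_T)$ such that $e=B\varphi-G$ satisfies $N_T'(e)\le\delta$. Define
\[
w_0=0,\qquad w_{i+1}=S\big(e+f(\Psi)-f(\Psi+w_i)\big).
\]
By Lemma~\ref{lem:volterra} and \eqref{eq:lip},
\[
N_t(w_{i+1}-w_i)\le\delta\,\frac{(Ct)^{i+1}}{(i+1)!}
\]
as long as the iterates lie in the unit ball of $Y$. If $\delta\exp(CT)\le1$, they all do, and they converge to some $w$ with $N_T(w)\le\delta\exp(CT)$. Then $v=\Psi+w$ satisfies $v=S(B\varphi-f(v))$, so $v\in\mathscr R_W$. By \eqref{eq:energy}, $\|w\|_X+\|w\|_{L^\infty(\Omega_T)}\le C\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Locally bounded nonlinearities in low dimension}

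\begin{proof}[Proof of Theorem~\ref{thm:runge} under \ref{N3}]
Let $\Psi\in\mathscr D$, and let $p$ and $C$ be as in Lemma~\ref{lem:low}. Let $\tilde f$ be a bounded Carath\'eodory function that agrees with $f$ for $|\tau|\le M+1$. The closure $\mathcal K$ of the unit ball of $X$ in $L^2(\Omega_T)$ is compact and convex, and the map
\[
\Gamma\colon\mathcal K\to L^p(\Omega_T),\qquad\Gamma(w)=\LL\Psi+\tilde f(\Psi+w),
\]
is continuous. Choose $\delta>0$ with $C\delta\le\min(\eps,1)$. By Lemma~\ref{lem:dense}, finitely many open balls of radius $\delta$, with centers $B\varphi_i$ and $\varphi_i\in C_c^\infty(W_T)$, cover the compact set $\Gamma(\mathcal K)$. Let $(\theta_i)$ be a subordinate continuous partition of unity on $\Gamma(\mathcal K)$, and put
\[
\varphi_w=\sum_i\theta_i(\Gamma(w))\varphi_i\in C_c^\infty(W_T).
\]
Then $\|B\varphi_w-\Gamma(w)\|_{L^p(\Omega_T)}\le\delta$. So $w\mapsto S(B\varphi_w-\Gamma(w))$ maps $\mathcal K$ continuously into itself. By Schauder's theorem it has a fixed point $w$, and $\|w\|_X+\|w\|_{L^\infty(\Omega_T)}\le\min(\eps,1)$. Consequently $v=\Psi+w$ satisfies $\tilde f(v)=f(v)$ and $v=S(B\varphi_w-f(v))$. This proves both (i) and (ii).
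\end{proof}

\section{Inverse problems for nonlinear NWEQs}\label{sec:inverse}

\subsection{Recovery from the Cauchy data}

\begin{lemma}\label{lem:same}
Let $u^{(j)}=\varphi+v^{(j)}$ solve \eqref{eq:main} with $f=f^{(j)}$ for $j=1,2$, and assume that $(-\Delta)^su^{(1)}=(-\Delta)^su^{(2)}$ in $(W_2)_T$. Then $v^{(1)}=v^{(2)}=:v$, and $f^{(1)}(v)=f^{(2)}(v)$ a.e. in $\Omega_T$.
\end{lemma}

\begin{proof}
The difference $w=v^{(1)}-v^{(2)}$ belongs to $C([0,T];L^2(\R^n))$, and $w(t)=(-\Delta)^sw(t)=0$ in $W_2$ for every $t$. The UCP gives $w=0$. Now subtract the two identities \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\Psi\in C_c^\infty(\Omega_T)$. By Theorem~\ref{thm:runge}, the Runge set $\mathscr R_{W_1}$ of $f^{(1)}$ contains a sequence $v_i\to\Psi$ a.e. in $\Omega_T$. Since $\mathcal C_{f^{(1)}}\subset\mathcal C_{f^{(2)}}$, Lemma~\ref{lem:same} gives $f^{(1)}(v_i)=f^{(2)}(v_i)$ a.e. By continuity in $\tau$, we get $f^{(1)}(\Psi)=f^{(2)}(\Psi)$ a.e.

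Exhaust $\Omega_T$ by countably many compact sets, and apply this to functions $\Psi$ that equal a given rational number on one of them. Outside one null set, $f^{(1)}(x,t,\tau)=f^{(2)}(x,t,\tau)$ for all rational $\tau$, and hence for all $\tau\in\R$.
\end{proof}

\subsection{Recovery from a single measurement}

The datum will be a train of pulses, each so short that the nonlinearity has almost no effect while it acts.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
\emph{Step 1. The datum.} Put $t_k=T(1-2^{-k})$ for $k\geq1$, and let $C_P$ satisfy $\|\cdot\|_2\le C_P\|\cdot\|_V$ on $V$. Choose $\Phi_k\in C_c^\infty(\Omega)$ with $|\{x\in\Omega\,;\,\Phi_k(x)\ne1\}|\le2^{-k}$. Choose $\eta\in C_c^\infty((0,1))$ with $|\eta|\le1$, $\eta(1/3)=1$ and $\eta(2/3)=-1$. If $\varphi_1,\dots,\varphi_{k-1}$ have been constructed, set
\[
E_k=k\Big(1+\sum_{i<k}\|B\varphi_i\|_{L^1L^2}\Big),\qquad M_k=k+2^kC_P(E_k+2).
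\]
Then choose $0<\delta_k<t_{k+1}-t_k$ so small that
\begin{equation}\label{eq:short}
\delta_k\,k\big(M_k\|\Phi_k\|_V+E_k+3\big)^k<1.
\end{equation}
Let $\mathcal I_k=(t_k,t_k+\delta_k)$ and $\Psi_k=M_k\eta((t-t_k)/\delta_k)\Phi_k$. By Lemma~\ref{lem:dense} on the interval $\mathcal I_k$, there is $\varphi_k\in C_c^\infty(W_1\times\mathcal I_k)$ with $\|B\varphi_k-\LL\Psi_k\|_{L^1L^2}\le1$. We put $\varphi_*=\sum_k\varphi_k$.

\smallskip
\emph{Step 2. The solution follows the pulses.} Let $f=f^{(1)}$ and $v=u^{(1)}-\varphi_*$. By \eqref{eq:K}, $f(v)$ is bounded in $L^2(\Omega)$ on each interval $(0,T')$. Thus $\EE_v$ is continuous, and \eqref{eq:energy} and the chain rule give
\[
\tfrac12\EE_v(t)+\int_\Omega F(x,v(t))\,dx=\int_0^t(B\varphi_*,\p_tv)\,dr.
\]
Combining this with \eqref{eq:K}, the bound $\|v(t)\|_2^2\le T\int_0^t\EE_v$, and Gronwall's inequality, we obtain
\[
\EE_v(t)^{1/2}\le C(K,T)\Big(1+\int_0^t\|B\varphi_*\|_2\,dr\Big).
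\]
Let $k\ge\max(K,C(K,T))$. Then $z=v-\Psi_k$ satisfies $\EE_z(t_k)^{1/2}\le E_k$, and
\[
\LL z=(B\varphi_k-\LL\Psi_k)-f(\Psi_k+z)\quad\text{in }\Omega\times\mathcal I_k.
\]
As long as $\EE_z^{1/2}\le E_k+2$, the estimates \eqref{eq:energy}, \eqref{eq:K} and \eqref{eq:short} show that this inequality is strict. By continuity, it holds throughout $\mathcal I_k$. Chebyshev's inequality then gives $|\{|z(t)|>M_k-k\}|\le4^{-k}$ for each $t\in\mathcal I_k$. Hence, outside a set of measure at most $3\cdot2^{-k}$,
\begin{equation}\label{eq:sweep}
v(x,t_k+\delta_k/3)\ge k\quad\text{and}\quad v(x,t_k+2\delta_k/3)\le-k.
\end{equation}

\emph{Step 3. Conclusion.} For a.e. $x$, the function $v(x,\cdot)$ lies in $H^1(0,T')$ for all $T'<T$, so it is continuous on $[0,T)$. By the Borel--Cantelli lemma, for a.e. $x$ the inequalities \eqref{eq:sweep} hold for all large $k$. Thus $v(x,\cdot)$ takes every real value. By Lemma~\ref{lem:same}, for a.e. $x$ we have $f^{(1)}(x,v(x,t))=f^{(2)}(x,v(x,t))$ for a.e. $t$. By continuity this holds for all $t$, which proves the theorem.
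\end{proof}

\begin{remark}\label{rem:finite}
Finitely many data in $C_c^\infty((W_1)_T)$ never determine a weak nonlinearity $f$. Indeed, let $v_1,\dots,v_N\in X$ correspond to these data. Then $R(x)=\max_i\sup_t|v_i(x,t)|$ is finite a.e. With $\eta$ as above, $f(x,\tau)+\eta(\tau-R(x))^2$ is a different weak nonlinearity with the same $N$ solutions.
\end{remark}

\section{Nonuniqueness for rough nonlinearities}\label{sec:counter}

In this section $n\ge2$ and $0<s<1$. We first construct approximate solutions of $\LL\zeta=0$ whose final data are small in $L^1$, although $|\zeta|$ is large on average at earlier times.

\subsection{Focusing test functions}

\begin{lemma}\label{lem:focus}
There is $c_1=c_1(n,s)>0$ with the following property. Let $D\subset\Omega$ be open and nonempty, let $\eps>0$, and let $\mathcal K\subset L^2(\Omega_T)$ be a precompact set of nonnegative functions. Then there are a compact set $Z\subset D$ with $|Z|\le\eps$, and a function $\zeta\in C^\infty(\R^n\times[0,T])$ supported in $Z\times[0,T]$, such that $\zeta(T)=0$ and
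\begin{gather}
\|\p_t\zeta(T)\|_1+\|\LL\zeta\|_{L^1L^2}+\|\zeta\|_{L^1(0,T;H^{-1}(\R^n))}\le\eps,\label{eq:small}\\
\int_{\Omega_T}h|\zeta|\,dxdt\ge c_1\int_{D_{T/2}}h\,dxdt-\eps\quad\text{for all }h\in\mathcal K.\label{eq:large}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. The basic wave.} Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $R>2$ put $\beta=\chi(\cdot/R)-\chi$. Then $0\le\beta\le1$, and $\|\mathcal F^{-1}\beta\|_1\le C_0$ with $C_0$ independent of $R$. Since $n\ge2$,
\[
I:=\int_{\R^n}\beta(\xi)^2|\xi|^{n(s-2)/2-s}\,d\xi\ge\int_{2<|\xi|<R}|\xi|^{-n}\,d\xi\to\infty\quad\text{as }R\to\infty.
\]
For $\mu\ge0$ define the real function $K_\mu=\mathcal F^{-1}\big(\beta|\xi|^{-s}\sin(\mu|\xi|^s)\big)$. Clearly $\|K_\mu\|_2\le C_R$. On the support of $\beta$ we have $|\nabla|\xi|^s|\le s<1$. Repeated integration by parts therefore gives
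\begin{equation}\label{eq:tail}
|\p_x^\alpha\p_\mu^jK_\mu(x)|\le C_{R,\alpha,j,N}|x|^{-N}\quad\text{for }|x|\ge\max(\mu,1)\text{ and all }N.
\end{equation}
We claim that there is $c_0=c_0(n,s)>0$ such that
\begin{equation}\label{eq:L1}
\|K_\mu\|_1\ge c_0I\mu^{n/2}\quad\text{for }\mu\ge\mu_0(R).
\end{equation}
To see this, let $\wt K_\mu=\mathcal F^{-1}\big(\beta|\xi|^{n(s-2)/2}\sin(\mu|\xi|^s)\big)$. Then $\wt K_\mu(\mu y)$ is a combination of two oscillatory integrals with phases $\mu(y\cdot\xi\pm|\xi|^s)$. Each phase has at most one critical point, and the Hessian determinant of $|\xi|^s$ has modulus $s^n(1-s)|\xi|^{n(s-2)}$. The stationary phase formula \cite[Section 7.7]{Hor} gives, uniformly in $y$,
\[
|\wt K_\mu(\mu y)|\le C(n,s)\mu^{-n/2}+C_R\mu^{-n/2-1}.
\]
On the other hand, Plancherel's theorem and the Riemann--Lebesgue lemma show that $(K_\mu,\wt K_\mu)\to(2\pi)^{-n}I/2$ as $\mu\to\infty$. Now \eqref{eq:L1} follows from H\"older's inequality.

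\smallskip
\emph{Step 2. Rescaling and tiling.} Fix $R$ so large that $|\Omega|C_0/(TI)\le\eps/2$. Fix $M>4$ so large that $(4/M)^n|\Omega|\le\eps$. For $\lambda\to\infty$ put
\[
\mu=T\lambda^s,\qquad r=\mu/\lambda,\qquad\ell=Mr,\qquad\gamma=\ell^n\lambda^n\mu^{-n/2}/I.
\]
Note that $\ell\to0$, since $s<1$. The function
\[
z(x,t)=K_{\lambda^s(T-t)}(\lambda x)
\]
solves $\LL z=0$ in $\R^n$, with $z(T)=0$ and $\p_tz(x,T)=-\lambda^s(\mathcal F^{-1}\beta)(\lambda x)$. Its spatial frequencies lie in $\{|\xi|\ge\lambda\}$. Let $\tilde z=\chi(x/r)z$. By \eqref{eq:tail},
\begin{equation}\label{eq:cut}
z-\tilde z=O(\lambda^{-N})\quad\text{in }C^2\big([0,T];H^2(\R^n)\cap L^1(\R^n)\big)\text{ for every }N.
\end{equation}
Let $Q_i$ be those closed cubes of a grid of side $\ell$ that are contained in $D$, and let $x_i$ be their centers. There are at most $|\Omega|\ell^{-n}$ of them. Define
\[
\zeta(x,t)=\gamma\sum_i\tilde z(x-x_i,t),\qquad Z=\bigcup_i\{|x-x_i|\le2r\}.
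\]
The $i$-th summand is supported in the interior of $Q_i$, and $|Z|\le\eps$.

\smallskip
\emph{Step 3. The estimates.} For large $\lambda$ we have $\mu\ge1$, and so
\begin{align*}
\|\p_t\zeta(T)\|_1&\le|\Omega|\ell^{-n}\gamma\lambda^{s-n}C_0=\frac{|\Omega|C_0}{TI}\,\mu^{1-n/2}\le\frac\eps2,\\
\|\zeta(t)\|_2^2&\le|\Omega|\ell^{-n}\gamma^2\lambda^{-n}C_R^2=|\Omega|M^nC_R^2/I^2.
\end{align*}
In particular, $\zeta$ is bounded in $L^\infty L^2$ independently of $\lambda$. Both $\gamma$ and the number of cubes grow at most polynomially in $\lambda$. Thus \eqref{eq:cut} implies that $\|\LL\zeta\|_{L^1L^2}\to0$ and that $\|\zeta(t)\|_{H^{-1}(\R^n)}=O(\lambda^{-1})$ uniformly in $t$. This proves \eqref{eq:small} for large $\lambda$.

Set $c_1=2^{-n/2-1}c_0$. By \eqref{eq:L1} and \eqref{eq:cut}, for large $\lambda$,
\[
\int_{Q_i}|\zeta(x,t)|\,dx\ge c_1|Q_i|\quad\text{for all $i$ and }0\le t\le T/2.
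\]
Since $\ell\to0$ and $|D\setminus\bigcup_iQ_i|\to0$, every nonnegative $h\in C(\overline{\Omega_T})$ satisfies
\[
\liminf_{\lambda\to\infty}\int_{\Omega_T}h|\zeta|\,dxdt\ge c_1\int_{D_{T/2}}h\,dxdt.
\]
The set $\mathcal K$ is covered by finitely many arbitrarily small $L^2$ balls centered at such functions. The uniform $L^2$ bound on $\zeta$ now gives \eqref{eq:large} for large $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}
\emph{Step 1. The nonlinearities.} Let $h_0\geq0$ be a smooth bounded Lipschitz function on $\R$ that vanishes exactly on $[-1,1]$. The sets $\mathcal K_i=\{h_0(v)\,;\,\|v\|_X\le i\}$ are precompact in $L^2(\Omega_T)$. Put $\eps_i=4^{-i}|\Omega|$ for $i\geq1$. We apply Lemma~\ref{lem:focus} inductively, with $\eps_i$, $\mathcal K_i$ and $D=\Omega\setminus(Z_1\cup\dots\cup Z_{i-1})$. This gives functions $\zeta_i$ and disjoint compact sets $Z_i$. The set $E=\Omega\setminus\bigcup_iZ_i$ has positive measure.

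On $Z_i\times(0,T)$, let $\sigma^{(1)}=\sigma^{(2)}$ equal $1$ where $\zeta_i\ge0$ and $-1$ where $\zeta_i<0$. On $E_T$, let $\sigma^{(1)}=1$, and let $\sigma^{(2)}=-1$ for $t<T/2$ and $\sigma^{(2)}=1$ for $t\geq T/2$.

Write $g_i=\p_t\zeta_i(T)$, and choose $\delta_i\in(0,T)$ with $\delta_i\|g_i\|_2\le\eps_i$. Choose a smooth function $H\ge h_0$ that vanishes on $[-1,1]$ and grows so fast that
\begin{equation}\label{eq:H}
H(\tau)\ge\frac{\|g_i\|_\infty}{\eps_i\delta_i}\,|\tau|\quad\text{for all $i$ and }|\tau|\ge i+1.
\end{equation}
This is possible because only finitely many of these conditions apply on any bounded set.

\smallskip
\emph{Step 2. Every solution is bounded by $1$ on $E_{T/2}$.} Let $\varphi+v$ solve \eqref{eq:main} with $f=f^{(1)}$ or $f=f^{(2)}$. Since $|\sigma^{(j)}|=1$, we have $H(v)\in L^1(\Omega_T)$. As $\zeta_i(T)=0$, a cutoff near $t=T$ shows that \eqref{eq:weak} holds with $\zeta=\zeta_i$. Integrating by parts in time and using $\sigma^{(j)}\zeta_i=|\zeta_i|$, we obtain
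\begin{equation}\label{eq:test}
\int_{\Omega_T}H(v)|\zeta_i|\,dxdt=\int_{\Omega_T}\big((B\varphi)\zeta_i-v\LL\zeta_i\big)\,dxdt+(v(T),g_i).
\end{equation}
The integral on the right tends to zero by \eqref{eq:small}, because $(-\Delta)^s\varphi\in C([0,T];H^1(\R^n))$. For the last term, we compare $v(T)$ with the average of $v$ over $(T-\delta_i,T)$. Then \eqref{eq:small} and \eqref{eq:H} give
\begin{align*}
|(v(T),g_i)|&\le\delta_i\|v\|_X\|g_i\|_2+\frac1{\delta_i}\int_{T-\delta_i}^T\int_\Omega|v||g_i|\,dxdt\\
&\le\eps_i\big(\|v\|_X+i+1+\|H(v)\|_{L^1(\Omega_T)}\big)\to0.
\end{align*}
So the left-hand side of \eqref{eq:test} tends to zero. For $i\ge\|v\|_X$, the inequality \eqref{eq:large} yields
\[
c_1\int_{E_{T/2}}h_0(v)\,dxdt\le\int_{\Omega_T}H(v)|\zeta_i|\,dxdt+\eps_i\to0.
\]
Hence $|v|\le1$ a.e. in $E_{T/2}$.

\smallskip
\emph{Step 3. Conclusion.} The functions $\sigma^{(1)}$ and $\sigma^{(2)}$ differ only on $E_{T/2}$, and $H(v)=0$ there. Thus $f^{(1)}(v)=f^{(2)}(v)$, and every solution of one problem solves the other. Finally, for $\varphi\in C_c^\infty((\Omega_e)_T)$, the function $SB\varphi$ is bounded by Lemma~\ref{lem:volterra}. If $|\delta|\,\|SB\varphi\|_{L^\infty(\Omega_T)}\le1$, then $\delta(\varphi+SB\varphi)$ solves both problems with exterior datum $\delta\varphi$.
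\end{proof}

\end{document}
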